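\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[Permutations without long decreasing subsequences]{A short proof of the scaling limit for permutations without long decreasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

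\begin{document}

\begin{abstract}
Hoffman, Rizzolo and Slivken proved that the $d$ increasing subsequences of a uniform permutation avoiding $(d+1)d\cdots21$ converge, once centered and scaled, to the eigenvalues of a traceless $d\times d$ Hermitian Brownian bridge. We give a short proof of this theorem. We follow the Robinson--Schensted shape of the permutation in a window that slides along the diagonal. This shape is exactly a random walk with an explicit weight, so its limit comes from Donsker's theorem. A comparison with random words, combined with Greene's theorem, shows that its rows track the $d$ subsequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a uniformly random permutation of $[n]=\{1,\dots,n\}$ whose decreasing subsequences all have length at most $d$. Such a permutation splits into $d$ increasing subsequences, which appear in its plot as $d$ curves at distance of order $\sqrt n$ from the diagonal. Hoffman, Rizzolo and Slivken \cite{HRS} proved that the rescaled curves converge to the eigenvalue process of a traceless Hermitian Brownian bridge. We give a new proof of their theorem, for every $d$ and in the same topology. It rests on textbook facts about the Robinson--Schensted--Knuth (RSK) correspondence, Donsker's theorem, the local limit theorem for the multinomial distribution, and Dyson's description of Hermitian Brownian motion. It uses no result of \cite{HRS} and no limit theorem for random walks conditioned to stay in a cone.

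Let $\rho_d=(d+1)d\cdots21$. A permutation \emph{avoids} $\rho_d$ if it has no decreasing subsequence of length $d+1$, and we write $\Av_n=\Av_n(\rho_d)$ for the set of such permutations of $[n]$. RSK identifies $\Av_n$ with the pairs of standard tableaux of a common shape with $n$ boxes and at most $d$ rows. Regev \cite{Regev} used this to find the asymptotics of $|\Av_n|$. \'Sniady \cite{Sniady} showed that the fluctuations of the shape are those of the spectrum of a traceless GUE matrix. The same spectrum describes the RSK shape of a uniform word in $d$ letters \cite{TW,Johansson,Kuperberg}.

The shape of the whole permutation does not say where its points lie. For $d=2$ their location was studied by Miner and Pak \cite{MP}, and a Brownian excursion limit was obtained in \cite{HRS1}. For general $d$, Madras and Pehlivan \cite{MaP} computed large deviations away from the diagonal, and \cite{HRS} identified the fluctuations around it.

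The limit belongs to the family of non-intersecting processes introduced by Dyson \cite{Dyson}. The proof in \cite{HRS} reaches it through a lattice path that records which subsequence occupies each row and column. That path only approximately stays in the Weyl chamber. A multiscale analysis controls the error, which is most serious near the two ends, and the theory of random walks in cones \cite{DeW,DuW} then supplies the limit. We use a different path, whose law is exact and whose endpoints are typically far from the walls of the chamber.

\section{Main Results}

\subsection{From permutations to functions}

Fix $d$ and let $\sigma\in\Av_n$. Let $A^1$ be the set of positions of the left-to-right maxima of $\sigma$. Inductively, let $A^l$ be the set of positions of the left-to-right maxima that are found after the entries with positions in $A^1\cup\dots\cup A^{l-1}$ are deleted. We call these sets the \emph{layers} of $\sigma$. They have two properties.
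\begin{itemize}
\item[(L1)] The permutation $\sigma$ is increasing on each $A^l$.
\item[(L2)] If $x\in A^k$ and $l<k$, then some $x'\in A^l$ has $x'<x$ and $\sigma(x')>\sigma(x)$.
\end{itemize}
For (L2), take the largest entry to the left of $x$ that is still present when $A^l$ is formed. By (L2), an element of $A^{d+1}$ would end a decreasing subsequence of length $d+1$. Hence $A^1,\dots,A^d$ partition $[n]$.

Set $\sigma(0)=0$ and $\sigma(n+1)=n+1$. Let $P^l_\sigma:[0,1]\to\R$ interpolate linearly between the points
\[
\left(\frac{x}{n+1},\ \frac{\sigma(x)-x}{\sqrt{2dn}}\right),\qquad x\in A^l\cup\{0,n+1\},
\]
and put $P_\sigma=(P^1_\sigma,\dots,P^d_\sigma)$. This is the function studied in \cite{HRS}.

\subsection{Traceless Dyson Brownian bridge}

Give the $d\times d$ Hermitian matrices the Euclidean norm $(\Tr M^2)^{1/2}$, and let $\tilde Z$ be a standard Brownian bridge from $0$ to $0$ in this space, on the time interval $[0,1]$. Thus the diagonal entries $\tilde Z_{ii}$, together with $\sqrt2\operatorname{Re}\tilde Z_{ij}$ and $\sqrt2\operatorname{Im}\tilde Z_{ij}$ for $i<j$, are independent standard bridges. Since $\tilde Z$ is Gaussian, conditioning its trace to vanish amounts to the projection
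\[
Z=\tilde Z-d^{-1}(\Tr\tilde Z)\,\mathrm{Id}.
\]
Write $\Lambda(M)\in\R^d$ for the eigenvalues of a Hermitian matrix $M$ in non-increasing order.

\begin{theorem}[Hoffman, Rizzolo and Slivken]\label{main}
Fix $d\ge1$ and let $\sigma$ be uniform on $\Av_n(\rho_d)$. As $n\to\infty$, $P_\sigma$ converges in distribution to $\Lambda(Z)$ in $C([0,1],\R^d)$ with the supremum norm.
\end{theorem}

The proof is completed in Section \ref{sec:mainproof}. For $d=1$ both sides vanish, so we assume $d\ge2$.

\subsection{Connection to previous results}

Several ingredients are borrowed. The walk $s$ in the proof of Proposition \ref{compare}, and the observation that it approximates $P_\sigma$ when the layers are evenly spread, come from \cite{HRS}. Lemma \ref{bijection} is a case of the known bijection between rook placements and oscillating tableaux, which goes back to Sundaram \cite{Sundaram} and Roby \cite{Roby}. See Chen, Deng, Du, Stanley and Yan \cite{CDDSY}, and Krattenthaler \cite[Theorems 1 and 3]{Kratt}. We include its proof. Pfannerer, Rubey and Westbury \cite{PRW} give a related encoding of permutations by walks in the Weyl chamber that start at its apex. Passing from Frobenius' formula to a Vandermonde determinant times a Gaussian is the method of \cite{Regev,Sniady}. The parallel between $\Av_n$ and random words is pointed out in \cite{Sniady} at the level of shapes. Bounding increasing subsequences of a word by random walk increments is standard.

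What appears to be new is the use of a sliding window of macroscopic width, together with the two estimates that tie it to $P_\sigma$, namely Proposition \ref{compare} and Lemma \ref{words}.

\section{Outline}

Fix a small $\eps>0$ and let $m=\lfloor2\eps n\rfloor$. Let $\lambda(j)$ be the RSK shape of the entries of $\sigma$ with position at most $j+m$ and value greater than $j$. The proof has three steps.
\begin{itemize}
\item If no interval $I$ of at most $m$ positions, or of at most $m$ values, carries an increasing subsequence longer than $|I|/d+\xi$, then the centered and scaled shapes $\lambda(j)$ are within $O(\xi/\sqrt n)$ of $P_\sigma$. This is deterministic (Proposition \ref{compare}).
\item The quantity $\xi/\sqrt n$ is small when $\eps$ is small. The reason is that the recording tableau of $\sigma$ has bounded density with respect to that of a uniform word (Lemma \ref{words}).
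\item Outside an event of vanishing probability, $\lambda$ is a random walk kept in the Weyl chamber, with explicit weights at its two ends (Lemma \ref{bijection}). Because $m$ is of order $n$, these weights live on the diffusive scale. Donsker's theorem then gives convergence to $\Lambda(Z)$ on $[\eps,1-\eps]$ (Proposition \ref{walk}).
\end{itemize}
Section \ref{sec:paths} contains the combinatorics. Section \ref{sec:limit} combines the three steps. The proof of Proposition \ref{walk} is given in Section \ref{sec:walks}, and it uses a formula for the law of $\Lambda(Z)$ derived in Section \ref{sec:appendix}.

\section{Notation}\label{sec:notation}

\subsection{Conventions}

The constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $d$. Let $\one=(1,\dots,1)$ and $\delta=(d-1,\dots,1,0)$. Let $\Pi$ be the orthogonal projection of $\R^d$ onto $\cH=\one^\perp$. Put
\[
\cC=\{x\in\R^d:x_1>\dots>x_d\},\qquad U(x)=\prod_{k<l}(x_k-x_l).
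\]
Partitions with at most $d$ rows are regarded as vectors in $\Z^d$. To \emph{reweight} a law by a random variable $W\ge0$ means to multiply it by the density $W/\E W$.

\subsection{Results from the literature}

We use the following facts about RSK, for which see \cite[Chapters 1--4]{Fulton} and \cite[Chapter 7 and its Appendix 1]{Stanley}. Write $\sP(u)$ and $\sQ(u)$ for the insertion and recording tableaux of a word $u$. Their common shape is the \emph{shape} of $u$.
\begin{itemize}
\item[(R1)] The map $u\mapsto(\sP(u),\sQ(u))$ is a bijection from permutations of $[n]$ to pairs of standard tableaux of the same shape with $n$ boxes, and $\sQ(\sigma)=\sP(\sigma^{-1})$. It is also a bijection from $[d]^n$ to pairs of the same shape with $n$ boxes in which $\sP$ is semistandard with entries in $[d]$ and $\sQ$ is standard. Turning a word into a permutation, by ranking equal letters from left to right, does not change $\sQ$.
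\item[(R2)] (Schensted, Greene \cite{Greene}.) Let $u$ have distinct letters and shape $\lambda$. The number of rows of $\lambda$ is the length of a longest decreasing subsequence of $u$. The sum $\lambda_1+\dots+\lambda_k$ is the largest size of a union of $k$ increasing subsequences.
\item[(R3)] Let $u$ have distinct letters. Erasing its largest letter deletes that entry from $\sP(u)$. Erasing its smallest letter deletes the corner entry of $\sP(u)$ and fills the hole by a jeu de taquin slide. A slide or a row insertion can be undone in exactly one way once the box by which the shape changed is specified, and any box that yields a partition may be specified.
\end{itemize}

Let $p_N$ be the law of a sum of $N$ independent uniform elements of the standard basis of $\R^d$. Thus $p_N(y)=d^{-N}N!/(y_1!\cdots y_d!)$ for nonnegative $y\in\Z^d$ with sum $N$. The local central limit theorem gives a constant $c_d>0$ such that
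\begin{equation}\label{llt}
N^{(d-1)/2}p_N(y)=c_d\exp\Big(-\frac{d\,|\Pi y|^2}{2N}\Big)+o(1)\qquad(N\to\infty),
\end{equation}
uniformly over $y\in\Z^d$ with sum $N$.

Let $\lambda$ have $k$ boxes and at most $d$ rows. Let $f^\lambda$ count the standard tableaux of shape $\lambda$, and let $g^\lambda$ count the semistandard ones with entries in $[d]$. With $N=k+\binom d2$, the formulas of Frobenius and Weyl read
\begin{equation}\label{dims}
f^\lambda=\frac{k!\,d^N}{N!}\,U(\lambda+\delta)\,p_N(\lambda+\delta),\qquad g^\lambda=\frac{U(\lambda+\delta)}{U(\delta)}.
\end{equation}
They imply the lower bound in Regev's asymptotics,
\begin{equation}\label{regev}
|\Av_n|\ge c\,d^{2n}n^{-(d^2-1)/2}.
\end{equation}
Indeed, $|\Av_n|=\sum(f^\lambda)^2$, where the sum is over partitions of $n$ with at most $d$ rows. For large $n$, at least $cn^{(d-1)/2}$ of them have $\lambda_l-\lambda_{l+1}\in[\sqrt n,2\sqrt n]$ for all $l<d$. By \eqref{llt} and \eqref{dims}, each of these has $f^\lambda\ge c\,d^nn^{-d(d-1)/4-(d-1)/2}$.

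\section{From permutations to paths in the Weyl chamber}\label{sec:paths}

\subsection{Definitions}

Fix integers $1\le m<n$. For a permutation $\sigma$ of $[n]$, let $u_{i,j}$ be the word $\sigma(1)\cdots\sigma(i)$ with the letters at most $j$ erased. Define
\[
\lambda(j)=\text{shape of }u_{j+m,\,j}\quad(0\le j\le n-m),\qquad
\lambda(j+\tfrac12)=\text{shape of }u_{j+m+1,\,j}\quad(0\le j<n-m),
\]
where $j$ is an integer. If $\sigma\in\Av_n$, these shapes have at most $d$ rows by (R2), and we put
\[
\hat\lambda(j)=\frac{\lambda(j)-(m/d)\one}{\sqrt{2n/d}}.
\]
Let $\Av_{n,m}$ be the set of $\sigma\in\Av_n$ such that $\sigma(x)\ge x-m$ for all $x$.

For a word $u$ of length $n$ and an interval $I\subseteq[n]$, let $L_u(I)$ be the length of a longest weakly increasing subsequence of $(u(x))_{x\in I}$. Define
\[
\ex_m(u)=\max_{0\le|I|\le m}\Big(L_u(I)-\frac{|I|}d\Big),\qquad
\xi_m(\sigma)=\max\{\ex_m(\sigma),\ex_m(\sigma^{-1})\}.
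\]

\subsection{The law of the shapes}

Call a sequence $\mu(0),\mu(\frac12),\mu(1),\dots,\mu(n-m)$ of partitions with at most $d$ rows \emph{admissible} if $\mu(0)$ has $m$ boxes and the steps alternately add and remove a box, starting with an addition.

\begin{lemma}\label{bijection}
For $\sigma\in\Av_{n,m}$ the sequence $\lambda$ is admissible. Each admissible sequence $\mu$ arises from exactly $f^{\mu(0)}f^{\mu(n-m)}$ elements of $\Av_{n,m}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the lattice path from $(0,0)$ to $(n,n)$ that takes $m$ steps right, then $n-m$ pairs of steps (right, up), then $m$ steps up. Let $\sigma$ be any permutation with $\sigma(x)\ge x-m$ for all $x$, and follow $\sP(u_{i,j})$ as $(i,j)$ moves along $\Gamma$.

A right step ending at $(i,j)$ has $j=\max(0,i-m-1)$, so the condition on $\sigma(i)$ says exactly that $\sigma(i)>j$. This step row-inserts $\sigma(i)$. An up step ending at $(i,j)$ has $i=\min(j+m,n)\ge\sigma^{-1}(j)$. This step erases the smallest letter $j$, which acts on the tableau as in (R3). So the shapes start and end at the empty partition, gain a box at each right step, and lose a box at each up step.

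Conversely, take any sequence of shapes with these properties, and traverse $\Gamma$ backwards starting from the empty tableau. To undo an up step ending at $(i,j)$, perform the reverse slide from the prescribed box and write $j$ in the vacated corner. To undo a right step ending at $(i,j)$, perform the reverse insertion from the prescribed box and call the ejected letter $\sigma(i)$. At each vertex $(i,j)$ all entries exceed $j$, so these operations are legitimate and $\sigma(i)\ge i-m$. Each letter of $[n]$ enters once and leaves once, so $\sigma$ is a permutation. The forward procedure applied to $\sigma$ retraces the same tableaux. Every backward step was forced, so we have a bijection.

A decreasing subsequence with last position $i$ is contained in $u_{i,j}$, where $(i,j)$ is the end of the $i$th right step. By (R2), $\sigma\in\Av_n$ if and only if all the shapes have at most $d$ rows. Finally, the shapes from $(m,0)$ to $(n,n-m)$ form the sequence $\lambda$. Given $\lambda=\mu$, the first $m$ steps can be chosen in $f^{\mu(0)}$ ways and the last $m$ steps in $f^{\mu(n-m)}$ ways.
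\end{proof}

\subsection{The shapes track the layers}

\begin{proposition}\label{compare}
Let $\sigma\in\Av_n$, and suppose that $\xi=\xi_m(\sigma)\le m^2/(4d^2n)$. Then $\sigma\in\Av_{n,m}$. Moreover,
\[
|P_\sigma(t)-\hat\lambda(j)|\le\frac{C\xi}{\sqrt n}
\]
for all $t\in[0,1]$ and all integers $0\le j\le n-m$ with $|(n+1)t-j|\le2m$.
\end{proposition}

\begin{proof}
\emph{Step 1: the layers are evenly spread.}
Let $q$ be a positive integer and let $I\subseteq[n]$ be an interval with $|I|\le qm$. Cutting $I$ into at most $q$ intervals of length at most $m$ gives
\begin{equation}\label{lis}
L_\sigma(I)\le|I|/d+q\xi.
\end{equation}
The $d$ numbers $|A^l\cap I|$ sum to $|I|$, and by (L1) each is at most $L_\sigma(I)$. The same argument applies to $\sigma^{-1}$ and the sets $\sigma(A^l)$. Therefore
\begin{equation}\label{even}
\Big||A^l\cap I|-\frac{|I|}d\Big|\le dq\xi,\qquad
\Big||\sigma(A^l)\cap I|-\frac{|I|}d\Big|\le dq\xi.
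\end{equation}
For $0\le i\le n$ put $a_l(i)=|A^l\cap[1,i]|$ and $b_l(i)=|\sigma(A^l)\cap[1,i]|$. By (L1),
\begin{equation}\label{match}
a_l(x)=b_l(\sigma(x))\qquad(x\in A^l).
\end{equation}
Apply \eqref{even} to both sides of \eqref{match}, with $q=\lceil n/m\rceil\le2n/m$. This gives
\begin{equation}\label{band}
|\sigma(x)-x|\le4d^2\xi n/m\le m\qquad(x\in[n]).
\end{equation}
In particular $\sigma\in\Av_{n,m}$. Also $d\xi<m/d$, so by \eqref{even} every interval of length $m$ meets $A^l$. Hence consecutive elements of $A^l\cup\{0,n+1\}$ differ by at most $m$.

\emph{Step 2: from $P_\sigma$ to counts.}
Put $s_l=a_l-b_l$. By \eqref{even}, $s_l(i)=s_l(j)+O(\xi)$ whenever $|i-j|\le3m$. So if $x\in A^l$ and $|x-j|\le3m$, then \eqref{even}, \eqref{match} and \eqref{band} give
\[
\frac{\sigma(x)-x}d=b_l(\sigma(x))-b_l(x)+O(\xi)=s_l(x)+O(\xi)=s_l(j)+O(\xi).
\]
The two outer expressions also agree for $x\in\{0,n+1\}$ with $|x-j|\le3m$, because $s_l(0)=s_l(n)=0$. Now $\sqrt{2n/d}\,P^l_\sigma(t)$ is a convex combination of two numbers $(\sigma(x)-x)/d$, with $x\in A^l\cup\{0,n+1\}$ and $|x-(n+1)t|\le m$. Thus
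\begin{equation}\label{Ptos}
\sqrt{2n/d}\;P^l_\sigma(t)=s_l(j)+O(\xi).
\end{equation}

\emph{Step 3: from counts to shapes.}
Let $R=\{x\le j+m:\sigma(x)>j\}$ be the set of positions of the letters of $u_{j+m,j}$, and let $r_l=|A^l\cap R|$. By \eqref{band}, every $x$ with $\sigma(x)\le j$ has $x\le j+m$. Hence
\begin{equation}\label{stor}
r_l=a_l(j+m)-b_l(j)=s_l(j)+m/d+O(\xi).
\end{equation}
Let $G_k=\lambda_1(j)+\dots+\lambda_k(j)$ for $1\le k\le d$. We claim that
\begin{equation}\label{sandwich}
r_1+\dots+r_k\le G_k\le r_1+\dots+r_k+O(\xi).
\end{equation}
The first inequality follows from (R2) and (L1). It is an equality if $R\subseteq A^1\cup\dots\cup A^k$.

Otherwise, let $x$ be the least element of $R$ outside the first $k$ layers, and let $I=[x,j+m]$. Since $x\ge\sigma(x)-m>j-m$, we have $|I|\le2m$. For each $l\le k$, (L2) provides a point of layer $l$ to the left of $x$ with value greater than $\sigma(x)>j$. By (L1), it follows that $A^l\cap I\subseteq R$. All elements of $R$ to the left of $x$ lie in the first $k$ layers, so \eqref{even} gives
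\[
r_1+\dots+r_k=|R\cap[1,x)|+\sum_{l\le k}|A^l\cap I|\ \ge\ |R\cap[1,x)|+k\big(|I|/d-2d\xi\big).
\]
On the other hand, an increasing subsequence has at most $L_\sigma(I)$ positions in $I$. So (R2) and \eqref{lis} give
\[
G_k\le|R\cap[1,x)|+k\big(|I|/d+2\xi\big).
\]
This proves \eqref{sandwich}. Taking differences in $k$ yields $\lambda_l(j)=r_l+O(\xi)$. Together with \eqref{Ptos} and \eqref{stor}, this proves the proposition.
\end{proof}

\section{The scaling limit}\label{sec:limit}

From now on $\eps\in(0,\frac12)$ and $m=\lfloor2\eps n\rfloor$, with $n$ large enough that $m\ge1$.

\subsection{Comparison with a random word}

\begin{lemma}\label{words}
Let $\sigma$ be uniform on $\Av_n$. For each $\eps$, the random variables $\xi_m(\sigma)/\sqrt n$ are tight. For each $\eta>0$,
\[
\lim_{\eps\to0}\ \limsup_{n\to\infty}\ \prob\big(\xi_m(\sigma)>\eta\sqrt n\big)=0.
\]
\end{lemma}

\begin{proof}
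Since $\sigma^{-1}$ is also uniform on $\Av_n$, it suffices to prove both statements for $\ex_m(\sigma)$.

We first check that $\ex_m(u)$ is a function of $\sQ(u)$, and that the function is the same for words as for permutations. Ranking equal letters from left to right changes neither $\sQ(u)$ nor any $L_u(I)$, so we may assume that $u$ is a permutation. Then $L_u(I)$ is the length of a longest increasing subsequence of the subword of $u^{-1}$ formed by the letters in $I$. This subword is obtained by repeatedly erasing largest and smallest letters. By (R3), its insertion tableau is determined by $\sP(u^{-1})=\sQ(u)$ and $I$. By (R2), so is $L_u(I)$.

Let $w$ be uniform on $[d]^n$. Let $T$ be a standard tableau whose shape $\lambda$ has $n$ boxes and at most $d$ rows, and put $N=n+\binom d2$. By (R1), (R2) and \eqref{dims},
\[
\frac{\prob(\sQ(\sigma)=T)}{\prob(\sQ(w)=T)}
=\frac{f^\lambda/|\Av_n|}{g^\lambda/d^n}
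=\frac{d^{n+N}\,n!\,U(\delta)\,p_N(\lambda+\delta)}{N!\,|\Av_n|}
\le\frac{C\,d^{2n}\,n^{-\binom d2-\frac{d-1}2}}{|\Av_n|}.
\]
The last step uses \eqref{llt}. Since $\binom d2+\frac{d-1}2=\frac{d^2-1}2$, the right side is bounded by \eqref{regev}. Therefore
\[
\prob(\ex_m(\sigma)>r)\le C\,\prob(\ex_m(w)>r)\qquad\text{for all }r.
\]

A weakly increasing subsequence of $w$ in $I$ splits $I$ into $d$ consecutive intervals, possibly empty, and uses only the letter $l$ in the $l$th one. With $S_l(i)=|\{x\le i:w(x)=l\}|-i/d$, this gives
\[
\ex_m(w)\le\sum_{l=1}^d\ \max_{|i-i'|\le m}|S_l(i)-S_l(i')|.
\]
Each $S_l$ is a centered random walk with bounded steps. Both statements now follow from Donsker's theorem and the uniform continuity of Brownian paths on $[0,1]$.
\end{proof}

\subsection{The limit of the shapes}

For integers $0\le j\le n-m$, put
\[
t_j=\eps+(1-2\eps)\frac j{n-m}.
\]
Let $X_{n,\eps}:[\eps,1-\eps]\to\R^d$ interpolate linearly between the values $X_{n,\eps}(t_j)=\hat\lambda(j)$.

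\begin{proposition}\label{walk}
Fix $\eps$ and let $\sigma$ be uniform on $\Av_{n,m}$. Then $X_{n,\eps}$ converges in distribution, in $C([\eps,1-\eps],\R^d)$, to the restriction of $\Lambda(Z)$ to $[\eps,1-\eps]$.
\end{proposition}

We prove this in Section \ref{sec:walks}.

\subsection{Proof of the main theorem}\label{sec:mainproof}

We recall the statement.

\begin{theorem*}
If $\sigma$ is uniform on $\Av_n(\rho_d)$, then $P_\sigma$ converges in distribution to $\Lambda(Z)$ in $C([0,1],\R^d)$.
\end{theorem*}

\begin{proof}
Fix $\eps$. The quantity $m^2/(4d^2n)$ is of order $n$. So by Lemma \ref{words}, the hypothesis of Proposition \ref{compare} holds with probability tending to $1$. In particular $\prob(\sigma\in\Av_{n,m})\to1$, and Proposition \ref{walk} remains true for $\sigma$ uniform on $\Av_n$.

Let $\theta_\eps(t)$ be the point of $[\eps,1-\eps]$ nearest to $t$. If $\theta_\eps(t)\in[t_j,t_{j+1}]$, then both $j$ and $j+1$ are within $2\eps n+3$ of $(n+1)t$. This is at most $2m$ for large $n$. By Proposition \ref{compare}, with probability tending to $1$,
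\[
\sup_{t\in[0,1]}\big|P_\sigma(t)-X_{n,\eps}(\theta_\eps(t))\big|\le C\,\xi_m(\sigma)/\sqrt n.
\]
Let $F$ be a $1$-Lipschitz function on $C([0,1],\R^d)$ with $|F|\le1$. The last bound and Proposition \ref{walk} give
\[
\limsup_{n\to\infty}\big|\E F(P_\sigma)-\E F(\Lambda(Z)\circ\theta_\eps)\big|
\le\limsup_{n\to\infty}\E\min\big\{2,\ C\,\xi_m(\sigma)/\sqrt n\big\}.
\]
Now let $\eps\to0$. The right side tends to $0$ by Lemma \ref{words}. Also $\Lambda(Z)\circ\theta_\eps\to\Lambda(Z)$ uniformly, almost surely, because $\Lambda(Z)$ is continuous. Hence $\E F(P_\sigma)\to\E F(\Lambda(Z))$.
\end{proof}

\section{Walks in the Weyl chamber}\label{sec:walks}

Throughout this section $\eps$ is fixed. For a continuous path $h:[\eps,1-\eps]\to\R^d$, let
\[
\gamma(h)=\min_{l<d}\ \min_t\ \big(h_l(t)-h_{l+1}(t)\big),
\]
so that $\gamma(h)>0$ means that $h$ stays in $\cC$. Define
\begin{equation}\label{weight}
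W(h)=\ind\{\gamma(h)>0\}\;U(h(\eps))\;U(h(1-\eps))\;e^{-|h(1-\eps)|^2/(2\eps)}.
\end{equation}
Let $B$ be a standard Brownian motion in $\cH$ started from $0$ at time $0$, and restricted to $[\eps,1-\eps]$. Lemma \ref{dyson} below shows that, on this interval, the law of $\Lambda(Z)$ is that of $B$ reweighted by $W(B)$.

\begin{proof}[Proof of Proposition \ref{walk}]
Put $N=m+\binom d2$. Let $Y(0),Y(\frac12),\dots,Y(n-m)$ be the random walk in $\Z^d$ that starts with law $p_N$ and alternately adds and subtracts independent uniform basis vectors, beginning with an addition. Let $\hat Y$ interpolate linearly between the values
\[
\hat Y(t_j)=\frac{\Pi Y(j)}{\sqrt{2n/d}},\qquad j=0,1,\dots,n-m.
\]
A uniform basis vector has covariance $\Pi/d$. So $\hat Y(\eps)$ has covariance $\frac N{2n}\Pi\to\eps\Pi$, and each increment $\hat Y(t_{j+1})-\hat Y(t_j)$ has covariance $\Pi/n$. By Donsker's theorem, $\hat Y$ converges in distribution to $B$.

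Let $E_n$ be the event that $Y_1(j)>\dots>Y_d(j)\ge0$ at all integer and half-integer times $j$. This is the event that $Y-\delta$ is admissible. For an admissible $\mu$, the probability that $Y=\mu+\delta$ is proportional to $p_N(\mu(0)+\delta)$. By Lemma \ref{bijection} and \eqref{dims}, the probability that $\lambda=\mu$ is proportional to
\[
p_N(\mu(0)+\delta)\;U(\mu(0)+\delta)\;U(\mu(n-m)+\delta)\;p_N(\mu(n-m)+\delta).
\]
The polynomial $U$ is homogeneous and satisfies $U(\Pi y)=U(y)$. Hence the law of $\lambda+\delta$ is exactly the law of $Y$ reweighted by
\[
W_n=\ind_{E_n}\;U(\hat Y(\eps))\;U(\hat Y(1-\eps))\cdot c_d^{-1}N^{(d-1)/2}p_N(Y(n-m)).
\]
Under this identification, $X_{n,\eps}$ and $\hat Y$ differ by the constant vector $\Pi\delta/\sqrt{2n/d}$, which tends to $0$. It therefore suffices to show that
\begin{equation}\label{goal}
\E[F(\hat Y)W_n]\to\E[F(B)W(B)]
\end{equation}
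for every bounded continuous $F$. Indeed, we may then divide by the case $F=1$, in which the limit is positive, and apply Lemma \ref{dyson}.

By \eqref{llt}, the factor $c_d^{-1}N^{(d-1)/2}p_N(Y(n-m))$ equals $\exp(-\frac nN|\hat Y(1-\eps)|^2)+o(1)$ uniformly, and $n/N\to1/(2\eps)$. Next, a half step changes each gap $Y_l-Y_{l+1}$ by at most $1$. So for large $n$,
\[
\Big\{\gamma(\hat Y)>\sqrt{d/(2n)},\ \sup_t|\hat Y(t)|\le n^{1/4}\Big\}\subseteq E_n\subseteq\{\gamma(\hat Y)>0\}.
\]
For each $l$, the minimum of $B_l-B_{l+1}$ is the sum of the nondegenerate Gaussian variable $B_l(\eps)-B_{l+1}(\eps)$ and an independent variable. Hence $\prob(\gamma(B)=0)=0$. It follows that $W_n-W(\hat Y)\to0$ in probability, and that $W$ is almost surely continuous at $B$. Thus $F(\hat Y)W_n$ converges in distribution to $F(B)W(B)$.

Finally, $0\le W_n\le C\,|U(\hat Y(\eps))\,U(\hat Y(1-\eps))|$. The vectors $\hat Y(\eps)$ and $\hat Y(1-\eps)$ are sums of $O(n)$ independent centered vectors of size $O(n^{-1/2})$, so each of their moments is bounded in $n$. Hence the $W_n$ are uniformly integrable, and \eqref{goal} follows.
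\end{proof}

\section{Appendix: The traceless Hermitian Brownian bridge}\label{sec:appendix}

Let $H$ be a standard Brownian motion started from $0$ in the space of $d\times d$ Hermitian matrices. We use the classical description of its eigenvalues \cite{Dyson,Grabiner}. For $s>0$, the vector $\Lambda(H(s))$ has density proportional to $U(x)^2e^{-|x|^2/(2s)}$ on $\cC$. Given $\Lambda(H(s))=x$, the law of $\Lambda(H)$ on $[s,t]$ has density
\[
\ind\{h([s,t])\subseteq\cC\}\,\frac{U(h(t))}{U(x)}
\]
with respect to the law of a standard Brownian motion $h$ in $\R^d$ with $h(s)=x$.

\begin{lemma}\label{dyson}
On $[\eps,1-\eps]$, the law of $\Lambda(Z)$ is the law of $B$ reweighted by $W(B)$, where $W$ is defined in \eqref{weight}.
\end{lemma}

\begin{proof}
Let $\tilde B$ be a standard Brownian motion in $\R^d$ started from $0$. By the description above, the law of $\Lambda(H)$ on $[\eps,1-\eps]$ is that of $\tilde B$ reweighted by
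\[
\ind\{\gamma(\tilde B)>0\}\,U(\tilde B(\eps))\,U(\tilde B(1-\eps)).
\]
On $[0,1-\eps]$, the law of the bridge $\tilde Z$ is that of $H$ reweighted by
\[
e^{-\Tr H(1-\eps)^2/(2\eps)}=e^{-|\Lambda(H(1-\eps))|^2/(2\eps)}.
\]
So on $[\eps,1-\eps]$, the law of $\Lambda(\tilde Z)$ is that of $\tilde B$ reweighted by $W(\tilde B)$.

Write $\tilde B=B+\beta\one/\sqrt d$, where $B=\Pi\tilde B$ and $\beta$ is an independent real Brownian motion. Both $\gamma$ and $U$ are unchanged by adding multiples of $\one$, so
\[
W(\tilde B)=W(B)\,e^{-\beta(1-\eps)^2/(2\eps)}.
\]
The last factor is independent of $B$. Since $\Lambda(Z)=\Pi\Lambda(\tilde Z)$, the lemma follows.
\end{proof}

\end{document}
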